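\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\KK{\mathbb K}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cC{\mathcal C}
\newcommand\oo{\mathfrak o}
\newcommand\Car{\mathsf C}
\newcommand\Fr{\mathsf F}
\newcommand\wt{\widetilde}
\newcommand\dlog{d\log}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\vd{vd}
\DeclareMathOperator\vir{vir}

\numberwithin{equation}{section}
\newtheorem{ithm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}.}{\medskip}

\title[A vanishing theorem for Vafa-Witten theory]{A vanishing theorem for Vafa-Witten theory on surfaces of general type}
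\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a very general surface of any degree in $\PP^3$, we prove that a rank 2 torsion free sheaf twisted by a nonzero Brauer class has no nonzero trace-free Higgs field. So its moduli spaces are smooth of the expected dimension for every $c_2$, and its Vafa-Witten invariants are signed topological Euler characteristics.

The proof is by reduction to characteristic 2, where a Higgs field would force Frobenius to have a nontrivial nilpotent Jordan block on the cohomology of a canonical curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary of results}

\noindent\textbf{Overview.}
Vafa and Witten \cite{VW} predicted that the Euler characteristics of instanton moduli spaces are coefficients of modular forms, provided a \emph{vanishing theorem} holds: all solutions of their equations should have zero Higgs field. On a projective surface $S$ this asks that trace-free maps $E\to E\otimes K_S$ vanish. It follows from stability when $K_S$ is negative or trivial.

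For ordinary sheaves on surfaces of general type it usually fails. The moduli spaces can be singular, and Euler characteristics are replaced by virtual ones \cite{TT,GK}. There is also a monopole branch made of nested Hilbert schemes, whose virtual cycles were computed by Gholampour and Thomas \cite{GT}. It is then unclear whether the invariants are Euler characteristics of any actual moduli space.

We show that for gauge group $SO(3)$ the vanishing theorem holds on the very general surface in $\PP^3$. It holds in every degree, for every instanton number, and for all but two of the $2^{b_2(S)}$ Stiefel-Whitney classes. For the remaining two it is false.

\medskip\noindent\textbf{The vanishing theorem.}
Let $S\subset\PP^3_\C$ be a smooth surface of degree $d\ge5$, with hyperplane class $H$. We call $S$ \emph{very general} if the coefficients of its equation are algebraically independent over $\Q$. Then
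$$
\Br(S)[2]\ =\ H^2(S,\Z/2)\big/\{0,H\}.
$$

\begin{ithm}\label{main}
Let $S$ be very general and $0\ne\alpha\in\Br(S)[2]$. Then every $\alpha$-twisted torsion free sheaf $E$ of rank $2$ satisfies
$$
\Hom(E,E\otimes K_S)_0\ =\ 0\ =\ \Ext^2(E,E)_0.
$$
\end{ithm}

\noindent\textbf{Moduli spaces.}
Fix $w\in H^2(S,\Z/2)\setminus\{0,H\}$ and an integer $\Delta\equiv-w^2\bmod4$, where $w^2$ is the square of any integral lift. Let $M(w,\Delta)$ be the moduli space of rank 2 torsion free twisted sheaves with fixed determinant, Stiefel-Whitney class $w$ and discriminant $\Delta$. (For locally free $E$ we have $\Delta=c_2(\End E)$.) Such sheaves have no rank 1 subsheaves, so stability is automatic and $M(w,\Delta)$ is projective \cite{HS,Yo}. Its virtual dimension is
$$
\vd\ =\ \Delta-3\chi(\cO_S).
$$
Let $N(w,\Delta)$ be the corresponding moduli space of trace-free Higgs pairs. Following \cite{TT} it has two invariants: $\mathsf{VW}$, defined by virtual localisation, and $\mathsf{vw}$, its Behrend-weighted Euler characteristic. Up to sign, the first gives the terms with nonzero Brauer class in the $SO(3)$ partition function of Jiang and Kool \cite{JK}.

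\begin{ithm}\label{smooth}
Let $S$ be very general. For all $(w,\Delta)$ as above, $N(w,\Delta)=M(w,\Delta)$ is either empty, or smooth and projective of pure dimension $\vd$. Thus
$$
\mathsf{VW}(w,\Delta)\ =\ \mathsf{vw}(w,\Delta)\ =\ (-1)^{\vd}\,e\big(M(w,\Delta)\big).
$$
Every quaternion Azumaya algebra on $S$ with nonzero Brauer class has $c_2\ge3\chi(\cO_S)$.
\end{ithm}

The general lower bound of Artin and de Jong \cite{AdJ} is here $c_2\ge\max\{3\chi(\cO_S)-K_S^2-1,\,0\}$, which is just $c_2\ge0$ once $d\ge7$. Combining Theorem \ref{smooth} with known results about virtual cycles \cite{BGJK,GNY} turns those results into statements about actual varieties.

\begin{ithm}\label{count}
Suppose in addition that $w.H$ is odd.

$\bullet$ $M(w,\Delta)$ is nonempty if and only if $\vd\ge0$.

$\bullet$ If $\vd=0$ it consists of exactly $2^{K_S^2+3-\chi(\cO_S)}$ reduced points.

$\bullet$ Let $S'\subset\PP^3$ be any smooth surface of degree $d$ on which a parallel transport of $w$ is the reduction of an algebraic class $c_1$. Then the virtual Chern numbers of the Gieseker moduli space $M^H_{S'}(2,c_1,c_2)$ are the Chern numbers of the projective manifold $M(w,4c_2-c_1^2)$.
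\end{ithm}

For instance, on a very general quintic each $w\ne H$ with $w^2\equiv1\bmod4$ is the class of exactly 8 quaternion Azumaya algebras with $c_2=15$, and of none with smaller $c_2$.\footnote{The upper bound for the minimal $c_2$ in a Brauer class is stated in \cite[Section 1.4]{BGJK} as $3\chi(\cO_S)+1$. It has to be adjusted for the congruence $\Delta\equiv-w^2\bmod4$. On a very general quintic with $w^2\equiv3\bmod 4$, Theorems \ref{smooth} and \ref{count} give the minimum $17=3\chi(\cO_S)+2$.}

On the special surface $S'$ the Vafa-Witten moduli space can contain nested Hilbert schemes. By \cite[Theorem 6]{GT} they contribute zero, because their curve classes are not Seiberg-Witten basic classes. Theorem \ref{main} gives a geometric reason: a very general deformation of $S'$ removes them, together with every singularity of the instanton branch. When $w\in\{0,H\}$ they cannot be removed, since $\cO_S\oplus I_x$ and $\cO_S\oplus\cO_S(-1)$ carry stable nilpotent Higgs fields on every $S$.

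\medskip\noindent\textbf{Reduction mod 2.}
Theorem \ref{main} comes from a criterion that is not special to hypersurfaces. A nonzero $b\in H^0(K_S^2)$ defines a rational function up to squares. Call $\alpha\in\Br(S)[2]$ \emph{obstructed} if at the generic point it is the class of a quaternion algebra $(b,b')$, for some such $b$ and some rational function $b'$. The square of a Higgs field provides such a $b$; see Lemma \ref{higgs}.

Let $k=\overline{\mathbb F}_2$. Let $\oo$ be a complete discrete valuation ring with residue field $k$ and fraction field $\KK$ of characteristic 0. Let $\cS/\oo$ be a smooth projective surface with connected special fibre $Y$. Any $\alpha\in\Br(\cS_{\overline\KK})[2]$ has a Bloch-Kato \emph{symbol} $\omega\in H^0(K_Y)$, recalled in Section \ref{symbols}.

\begin{ithm}\label{crit}
Suppose that $H^1(\cO_Y)=0$, that the zero scheme of $\omega$ is a smooth connected curve $C$, and that Frobenius satisfies
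\begin{equation}\label{jordan}
\ker\Fr\ =\ \ker\Fr^2\quad\text{on}\quad H^1(\cO_C).
\end{equation}
Then $\alpha$ is not obstructed.
\end{ithm}

The hypotheses involve only $(Y,\omega)$, so the conclusion holds on every lift of $Y$. The proof is in Section \ref{bubble}. We restrict $\alpha$ to a bubble over $C$, namely the exceptional divisor of a blow up of $\cS$. There $\alpha$ is described by a 1-form and $\sqrt b$ becomes an inseparable cover. If the cover splits $\alpha$, we produce a function on $C$ which is not a square but whose principal parts are all fourth powers. This contradicts \eqref{jordan}.

In Section \ref{char2} we construct pairs $(Y,\omega)$ in $\PP^3_k$ of every degree satisfying these hypotheses. In Section \ref{mono} we use monodromy to reach every Brauer class.

\medskip\noindent\textbf{Earlier work.}
For large $c_2$ the \emph{general} stable sheaf is unobstructed \cite{Do,GL,OG}, and there are twisted versions of this \cite{dJ,Li}. These results do not control special sheaves or small $c_2$. Smoothness everywhere is known for twisted sheaves on K3 and abelian surfaces \cite{HS,Yo}. Theorem \ref{smooth} is an algebraic analogue of the generic metrics theorem of Freed and Uhlenbeck \cite{FU}, with only the finitely many coefficients of $S$ available as parameters. The closest work is that of van Bree, Gholampour, Jiang and Kool \cite{BGJK}, who deform twisted sheaves to ordinary ones at the level of virtual cycles.

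The idea of studying very general complex varieties through ordinary reduction and \cite{BK} is due to Bloch and Esnault \cite{BE}; see also \cite{To}. The relation between Brauer classes and forms on the special fibre, and its analysis by blowing up, go back to Kato and are developed in \cite{BN,ANP}. Functions modulo fourth powers on curves in characteristic 2 also play a central role in \cite{SY}. The degeneration in Section \ref{char2} is the floor decomposition familiar from Viro's patchworking.

We treat only rank 2, and we do not evaluate the Euler characteristics in Theorem \ref{smooth}. The monopole part of the Vafa-Witten formula is proved in \cite{AKL}, and the instanton part is the conjecture of G\"ottsche and Kool \cite{GK}. In the setting of Theorem \ref{count} that conjecture becomes the topological statement that $e(M(w,\Delta))$ is the coefficient of $x^{\vd}$ in
$$
2^{K_S^2+3-\chi(\cO_S)}\prod_{n\ge1}\frac{(1-x^{4n})^{2K_S^2}}{(1-x^{2n})^{12\chi(\cO_S)}}\cdot\Big(\sum_{n\in\Z}x^{n^2}\Big)^{-K_S^2}.
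$$

\medskip\noindent\textbf{Notation.}
We write $\pi$ for a uniformiser of $\oo$, and $\cS_2$ for the basechange of $\cS$ to $\oo/2$. This ring has characteristic 2 but is usually not reduced. Replacing $\KK$ by a finite extension does not change $Y$, and we always assume $\sqrt{-1}\in\KK$. Brauer groups are written additively. We use $(u,v)$ both for the cup product of Kummer classes in $H^2(-,\Z/2)$ and for its Brauer class. The Cartier operator is $\Car$.

\section{Symbols}\label{symbols}

Let $\alpha\in\Br(\cS_\KK)[2]$ be the image of $w\in H^2(\cS_\KK,\Z/2)$. Fix a closed point $x\in Y$, let $R$ be the henselisation of $\cO_{\cS,x}$, and set $\overline R=R/\pi$.

We use the following result of Bloch and Kato \cite[Theorem 1.4, Corollary 1.4.1]{BK}. The group $U^0=H^2(R[\frac12],\Z/2)$ is generated by the classes $(u,v)$ and $(u,\pi)$ with $u,v\in R^*$. It has a finite filtration $U^0\supset U^1\supset\cdots\supset0$, with an isomorphism
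\begin{equation}\label{gr0}
U^0/U^1\ \cong\ \Omega^2_{\overline R,\log}\oplus\Omega^1_{\overline R,\log}
\end{equation}
taking $(u,v)$ to $(\dlog u\wedge\dlog v,\,0)$ and $(u,\pi)$ to $(0,\dlog u)$. For $m\ge1$ there are surjective homomorphisms
\begin{equation}\label{grm}
\begin{aligned}
\Omega^1_{\overline R}\oplus\overline R\ &\longrightarrow\ U^m/U^{m+1},\\
(a\,\dlog u,\ c)\ &\longmapsto\ (1+\pi^ma,u)+(1+\pi^mc,\pi).
\end{aligned}
\end{equation}

\noindent\textbf{The symbol mod 2.}
We need the symbol on $\cS_2$, not only on $Y$. Every nonzero rational function on $\cS$ is a power of $\pi$ times a unit at the generic point of $Y$. So the map $\{u,v\}\mapsto\dlog u\wedge\dlog v$ takes $K_2$ of the function field into the stalk of $K_{\cS}:=\Omega^2_{\cS/\oo}$ at that point. By Merkurjev's theorem $K_2/2\cong\Br[2]$ \cite{Me}, the class $\alpha$ therefore defines a rational 2-form $\omega_\alpha$ on $\cS_2$.

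This construction commutes with finite extensions of $\KK$, and with passing to $\Frac R$. Over $R$ the form is a sum of terms $\dlog u\wedge\dlog v$ with $u,v\in R^*$, so it is regular:
$$
\omega_\alpha\ \in\ H^0\big(K_{\cS_2}\big).
$$
The \emph{symbol} of $\alpha$ is $\omega:=\omega_\alpha|_Y$. Locally it is the first component of the image of $w$ under \eqref{gr0}.

\begin{lem}\label{ident}
Write $\omega_\alpha=f\,ds\wedge dt$ in \'etale coordinates $s,t$ on $\cS_2$. Then $\partial_s\partial_tf=f^2$. If $\alpha=(b,b')$ with $b$ a unit at the generic point of $Y$, then also $\partial_s\partial_t(bf)=0$.
\end{lem}

\begin{proof}
In characteristic 2 we have $\partial_s^2=0=\partial_t^2$. Both sides of the first identity are additive in $f$. So we may take $f=pq'+qp'$, where $\dlog u=p\,ds+q\,dt$ and $\dlog v=p'ds+q'dt$. Then $\partial_sp=p^2$ and $\partial_tq=q^2$, while $r:=\partial_tp=\partial_sq$ is killed by both derivations. The same holds with primes. Hence
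$$
\partial_t\partial_sf\ =\ \partial_t\big(p^2q'+pr'+rp'+qp'^2\big)\ =\ p^2q'^2+q^2p'^2\ =\ f^2.
$$
For the second identity, $b\,\omega_\alpha=d(b\,\dlog b')$ is exact, and $\partial_s\partial_t$ kills the coefficient of any exact form.
\end{proof}

\noindent\textbf{A normal form.}
Let $s,t\in R$ be \'etale coordinates vanishing at $x$, and set $\sigma=1+s$ and $\tau=1+t$.

\begin{lem}\label{normal}
If $\omega$ vanishes along $t=0$ then, in $U^0$,
$$
w\ =\ (u,\sigma)+(1+tc,\tau)+(u',\pi)
$$
for some $u,u'\in R^*$ and $c\in R$.
\end{lem}

\begin{proof}
The elements of this shape form a subgroup $G\subseteq U^0$. We first show that $G\cap U^m$ surjects onto $U^m/U^{m+1}$ for $m\ge1$, so that $U^1\subseteq G$.

Since $a\,dt=d(at)-t\,da$, every 1-form on $\overline R$ is a sum of forms of the three types
$$
a\,\dlog\sigma,\qquad ta\,\dlog\tau,\qquad da.
$$
Under \eqref{grm} the first two types, and the summand $\overline R$, are represented by elements of $G$. In the third type we may assume $a$ is a unit, by adding a constant. Then $da=a\,\dlog a$ maps to $(1+\pi^ma,a)=(1+\pi^ma,-\pi^m)\in G$, by the Steinberg relation.

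By \eqref{gr0} it remains to show that $\omega$ is the symbol of an element of $G$. Write $\omega=f\,\dlog\sigma\wedge\dlog\tau$ with $f\in t\overline R$. The derivations $D_1=\sigma\partial_s$ and $D_2=\tau\partial_t$ of $\overline R$ are commuting idempotents. Lemma \ref{ident} reads $(1+D_1)(1+D_2)f=f^2$, that is
$$
f^2+f\ =\ D_1f+D_2(f+D_1f).
$$
By Hensel's lemma there is $f_1\in t\overline R$ with $f_1^2+f_1=D_1f$. Set $f_2=f+f_1$. For $i=1,2$ the element $f_i^2+f_i$ lies in the image of $D_i$, so is fixed by $D_i$. This says $D_if_i=f_i^2+f_i$, or $D_i\log(1+f_i)=f_i$. Therefore
\[
\omega\ =\ \dlog(1+f_1)\wedge\dlog\tau+\dlog(1+f_2)\wedge\dlog\sigma.\qedhere
\]
\end{proof}

\noindent\textbf{Quaternion algebras in characteristic 2.}
Let $\kappa$ be a field of characteristic 2. Write $[a,u)$ for the cyclic algebra defined by $i^2+i=a$, $j^2=u$, $ji=-(1+i)j$. It splits if and only if $u$ is a norm from $\kappa[i]$. There is a homomorphism
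$$
[\ \cdot\ ]\,\colon\ \Omega^1_\kappa\longrightarrow\Br(\kappa),\qquad [a\,\dlog u]\ =\ [a,u),
$$
which kills exact forms and the forms $(a^2+a)\,\dlog u$ \cite[Section 9.2]{GS}.

The same relations define an Azumaya algebra over any local ring of mixed characteristic $(0,2)$ in which $u$ is a unit. Since $2i+1$ anticommutes with $j$ and has square $1+4a$,
\begin{equation}\label{unram}
(1+4a,u)\ \text{ extends over the ring and reduces to }\ [a\,\dlog u].
\end{equation}

Now let $\mathbb E$ be a separable closure of the function field of a curve over $k$, and let $Z$ be an indeterminate. Note that $\Br(\mathbb E)=0$.

\begin{lem}\label{rules}
Let $a\in\mathbb E$ and $\delta\in\Omega^1_{\mathbb E}$. In $\Br(\mathbb E(Z))$ we have
$$
[a^2Z\,dZ]=[Z\,da]\quad\text{and}\quad[Z^2\delta]=[Z\,\Car\delta].
$$
Moreover $[Z\delta]=0$ only if $\delta=0$.
\end{lem}

\begin{proof}
First, $[(aZ)^2\dlog Z]=[a\,dZ]=[Z\,da]$. Next choose a nonsquare $s\in\mathbb E$ and write $\delta=(p^2+q^2s)\,ds$, so that $\Car\delta=q\,ds$. The second identity follows from $Z^2\delta=d(Z^2p^2s)+(Zqs)^2\dlog s$.

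Finally let $\delta=a\,\dlog s$ with $a\ne0$. The extension $i^2+i=aZ$ is totally ramified at $Z=\infty$. If $s$ were a norm, it would be the norm of a unit at that place, and hence the square of the residue of that unit. This is false.
\end{proof}

\section{The bubble}\label{bubble}

In this Section we prove Theorem \ref{crit}. Suppose that $\alpha=(b,b')$ with $0\ne b\in H^0(K^2_{\cS_{\overline\KK}})$. Enlarge $\KK$ so that this holds over $\KK$. Scale $b$ so that it lies in $H^0(K_\cS^2)$ and $b|_Y\ne0$.

By Serre duality $H^1(K_Y)=0$, so $H^0(K_\cS)$ commutes with basechange. In particular $\omega_\alpha$ lifts to some $\wt\omega\in H^0(K_\cS)$. Its zero scheme $\cC$ is a smooth curve over $\oo$ with special fibre $C$. At each closed point $x\in C$ we choose \'etale coordinates $s,t$ vanishing at $x$ such that
$$
\wt\omega\ =\ t\,e\,ds\wedge dt,\qquad e\text{ a unit}.
$$

\begin{lem}\label{shape}
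After enlarging $\KK$ we can write
$$
b\ =\ h^2+\wt\omega\,\eta+2b_1
$$
with $h,\eta\in H^0(K_\cS)$, $b_1\in H^0(K_\cS^2)$ and $\eta|_C\ne0$.
\end{lem}

\begin{proof}
Identify $b$ locally with its coefficient with respect to $(ds\wedge dt)^2$. Setting $t=0$ in Lemma \ref{ident} gives $\partial_se=0=\partial_s(be)$ on $\cC_2:=\cC\cap\cS_2$. So $\partial_sb=0$ there.

Let a prime denote basechange by the Frobenius of $\oo/2$. The functions killed by $\partial_s$ are the pullbacks under the relative Frobenius $\cC_2\to\cC_2'$. So $b|_{\cC_2}$ is the pullback of a section of $K_{\cS_2'}|_{\cC_2'}$. Since $H^1(\cO_{\cS'_2})=0$, this section extends to an element of $H^0(K_{\cS_2'})=H^0(K_{\cS_2})'$. Pulling back, we find $b=\sum\lambda_ih_i^2$ on $\cC_2$, with $\lambda_i\in\oo$ and $h_i\in H^0(K_\cS)$.

Adjoin square roots of the $\lambda_i$ and set $h=\sum\sqrt{\lambda_i}\,h_i$. Then $b-h^2$ is divisible by $\wt\omega$ on $\cS_2$. Lifting the quotient to $\eta\in H^0(K_\cS)$ gives the formula.

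If $\eta|_C=0$ then $\eta|_Y$ is a scalar multiple of $\omega$, so $b|_Y$ is a square. In the notation of Lemma \ref{ident}, this gives $0=\partial_s\partial_t(bf)=bf^2$ on $Y$, which is false.
\end{proof}

Define a rational function on $\cS$ and a nonzero regular differential on $C$ by
$$
Z\ :=\ \frac{\wt\omega}{2\eta}\,,\qquad\zeta\ :=\ \Res_C\Big(\frac{\eta^2}\omega\Big).
$$
Then $2Z$ is an equation for $\cC$ at the generic point of $C$. So the localisation of $\cO_{\cS,C}[Z]$ at $(\pi)$ is a discrete valuation ring with uniformiser $\pi$ and residue field $k(C)(Z)$. This is the \emph{bubble}: the generic point of the exceptional divisor of the blow up of $\cS$ in $\cC_2$.

Let $\mathbb E$ be a separable closure of $k(C)$. Henselise the bubble, pass to its unramified extension with residue field $\mathbb E(Z)$, and then tensor over $\oo$ with the ring of integers of $\overline\KK$. Call the result $B$. It is a filtered union of henselian discrete valuation rings, all with residue field $\mathbb E(Z)$. In particular $\Br(B)$ injects into $\Br(\Frac B)$.

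For $x\in C$ let $\cO_x$ be the henselisation of $\cO_{C,x}$, and let $\mathbb E_x$ be its fraction field.

\begin{prop}\label{residual}
The class $\alpha$ lies in $\Br(B)$. For each closed point $x\in C$ there are $g_x\in\cO_x$ and $\gamma_x\in\Omega^1_{\cO_x}$ with $dg_x=\zeta$, such that the reduction of $\alpha$ is
$$
\overline\alpha\ =\ \big[g_xZ\,dZ+Z\gamma_x\big]\ \in\ \Br(\mathbb E(Z))
$$
for every embedding $\mathbb E_x\hookrightarrow\mathbb E$ over $k(C)$.
\end{prop}

\begin{proof}
Since $B$ is henselian, such an embedding lifts to a map $R\to B$ over $\cS$. Since $\pi$ is a square in $B$, Lemma \ref{normal} gives
$$
\alpha\ =\ (u,\sigma)+(1+tc,\tau)\quad\text{in}\quad\Br(\Frac B).
$$
Let $A\subset R$ be the henselisation of $\oo[s]$ at $(\pi,s)$, so that $A\cong R/t$. Expand
$$
u\ =\ u_0(1+at+a't^2),\qquad u_0\in A^*,\ \ a\in A,\ \ a'\in R.
$$
By the definition of $\wt\omega$,
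$$
t\,e\,ds\wedge dt\ \equiv\ \dlog u\wedge\dlog\sigma+\dlog(1+tc)\wedge\dlog\tau\pmod2.
$$
Setting $t=0$ shows that $a=2a_1$ for some $a_1\in A$. Reducing mod $\pi$ and taking the coefficient of $t$ then shows that
\begin{equation}\label{dc}
dc\ =\ e\,ds\quad\text{on }C.
\end{equation}

In $B$ we have $t=2T$ with $T$ a unit. We evaluate the three pieces of $\alpha$ in turn.

$\bullet$ The class $(u_0,\sigma)$ is defined over an algebraic extension of $\overline\KK(s)$, so vanishes by Tsen's theorem.

$\bullet$ Since $1+at+a't^2=1+4(a_1T+a'T^2)$, we can apply \eqref{unram} to $(1+at+a't^2,\sigma)$. It lies in $\Br(B)$ and reduces to $[(a_1T+a'T^2)\,\dlog\sigma]$.

$\bullet$ Set $v=1+tc$ and $n=1-t^2c$. Then $\tau-tv=n$, so $(\tau/n,-tv/n)=0$. Expanding this and using $(\tau,-t)=0$ gives
$$
(v,\tau)\ =\ (n,\,t\tau v)\ =\ (1-4cT^2,\,T\tau v),
$$
since $2$ is a square in $B$. Both $\tau$ and $v$ reduce to 1. So by \eqref{unram} this class lies in $\Br(B)$ and reduces to $[cT\,dT]$.

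In the residue field $T=mZ$, where $m=(t\eta/\wt\omega)|_C$ lies in $\cO_x$. Therefore
$$
\overline\alpha\ =\ \big[cm^2Z\,dZ+Z\delta_1+Z^2\delta_2\big],
$$
where $\delta_1=a_1m\,\dlog\sigma$ and $\delta_2=a'm^2\dlog\sigma+cm\,dm$ are regular at $x$. By Lemma \ref{rules} we may take $g_x=cm^2$ and $\gamma_x=\delta_1+\Car\delta_2$. Finally \eqref{dc} gives $dg_x=m^2e\,ds=\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Since $\zeta=dg_x$ we have $\Car\zeta=0$, so $\zeta=dg$ for some $g\in k(C)$. For each $x$ we can then write
$$
g\ =\ g_x+a_x^2,\qquad a_x\in\mathbb E_x.
$$
By Proposition \ref{residual} and Lemma \ref{rules},
$$
\overline\alpha\ =\ [gZ\,dZ+Z\gamma],\qquad\gamma\ :=\ \gamma_x+da_x.
$$
By the last part of Lemma \ref{rules}, $\gamma\in\Omega^1_{\mathbb E}$ depends neither on $x$ nor on the embedding of $\mathbb E_x$. It is therefore Galois invariant, and so is a rational differential on $C$.

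Now we use that $\sqrt b$ splits $\alpha$. Set $\beta=b_1/\eta^2$. Lemma \ref{shape} says that $b/\eta^2=(h/\eta)^2+2(Z+\beta)$. Writing $\sqrt b/\eta=h/\eta+\sqrt2\,y$ gives
$$
y^2+\sqrt2\,(h/\eta)\,y\ =\ Z+\beta.
$$
The reduction $y^2=Z+\beta$ of this equation is irreducible. So $B[y]$ is again a filtered union of discrete valuation rings, now with residue field $\mathbb E(y)$. As $\alpha$ vanishes over its fraction field, $\overline\alpha$ vanishes over $\mathbb E(y)$. In that field $Z=y^2+\beta$ and $dZ=d\beta$, so
$$
0\ =\ \big[(y^2+\beta)(g\,d\beta+\gamma)\big]\ =\ \big[y\,\Car(g\,d\beta+\gamma)\big].
$$
By Lemma \ref{rules} again, $\Car(g\,d\beta+\gamma)=0$, so $g\,d\beta+\gamma$ is exact. Adding $d(g\beta)$ we find
$$
\gamma+\beta\zeta\ =\ dr\quad\text{for some }r\in k(C).
$$

The differential $\beta\zeta=\Res_C(b_1/\omega)$ is regular everywhere. Hence $d(r+a_x)=\gamma_x+\beta\zeta$ is regular at $x$, and the principal part of $r+a_x$ contains only even powers of $s$. That is, $r+a_x\equiv\xi_x^2\bmod\cO_x$ for some $\xi_x\in\mathbb E_x$. Thus
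\begin{equation}\label{fourth}
g+r^2\ =\ g_x+(r+a_x)^2\ \equiv\ \xi_x^4\mod\cO_x\qquad\text{for all }x\in C.
\end{equation}
In particular almost all $\xi_x$ are regular. They define a class $\xi$ in
$$
H^1(\cO_C)\ =\ \operatorname{coker}\Big(k(C)\longrightarrow\bigoplus\nolimits_x\mathbb E_x/\cO_x\Big),
$$
on which $\Fr$ acts by squaring. By \eqref{fourth} we have $\Fr^2\xi=0$, so $\Fr\xi=0$ by \eqref{jordan}. So some $r'\in k(C)$ has principal parts $\xi_x^2$. Then $g+r^2+r'^2$ has no poles and is constant. Differentiating gives $\zeta=0$, a contradiction.
\end{proof}

\section{Canonical curves in characteristic 2}\label{char2}

Fix $d\ge5$ and set $p_g=\binom{d-1}3$. The aim of this Section is the following.

\begin{prop}\label{exist}
There is a smooth surface $Y\subset\PP^3_k$ of degree $d$ such that $\Car$ is bijective on $H^0(K_Y)$, with a form $\omega=\Car\omega\in H^0(K_Y)$ whose zero scheme is a smooth connected curve satisfying \eqref{jordan}.
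\end{prop}

\noindent\textbf{The Cartier operator.}
We work with homogeneous forms in $N=3$ variables $x_1,x_2,x_3$, or $N=4$ variables $x_0,\dots,x_3$, over a perfect ring of characteristic 2. Any $p$ is uniquely $\sum_mp_m^2\,m$, where $m$ runs over the squarefree monomials. Let $\psi(p)$ be the $p_m$ for which $m$ is the product of all the variables. Thus
$$
\psi(p)^2\ =\ \Big(\prod\nolimits_i\partial_i\Big)p\qquad\text{and}\qquad\psi(q^2p)\ =\ q\,\psi(p),
$$
and $\psi$ commutes with the action of $SL_N$.

Let $X\subset\PP^{N-1}$ be a complete intersection of positive dimension, and let $p$ be the product of its equations. Then $H^0(K_X)$ is the space of forms of degree $\deg p-N$ modulo those equations. The standard formula for the Cartier operator, which is Serre dual to Frobenius on $H^{\dim X}(\cO_X)$, is
\begin{equation}\label{cartier}
\Car(b)\ =\ \psi(pb).
\end{equation}

Over a perfect field, let $\nu(p)$ be the dimension of the nilpotent part of $b\mapsto\psi(pb)$ on the space of all forms of degree $\deg p-N$. It is the corank of a high iterate, so is upper semicontinuous in $p$.

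For a plane curve $X=\{p=0\}$ over $k$, the Artin-Schreier sequence gives $\nu(p)=h^1(\cO_X)-\dim H^1(X,\Z/2)$. So for coprime ternary forms, Mayer-Vietoris gives
\begin{equation}\label{MV}
\nu(pq)\ =\ \nu(p)+\nu(q)+\deg p\cdot\deg q-\#\{p=q=0\}.
\end{equation}
Hence $\nu=0$ for a general union of lines, and so for a general plane curve.

For $n\ge N$ let $P^N_n$ be the variety of pairs $(f,g)$ of forms of degrees $n$ and $n-N$ such that
\begin{itemize}
\item $f'\mapsto\psi(f'g)$ maps forms of degree $n$ onto forms of degree $n-N$, and
\item $\psi(fg)=g$.
\end{itemize}
The first condition is open in $g$. After squaring, the second is an affine linear equation in $f$ with surjective linear part. So $P^N_n$ is an affine bundle over an open set of forms $g$, and is irreducible if nonempty.

\medskip\noindent\textbf{Plane curves.}

\begin{lem}\label{plane}
The varieties $P^3_n$ are nonempty for $n\ge3$. Moreover,
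\begin{enumerate}
\item a general $(f,g)\in P^3_n$ has $\nu(fg)\le\binom{n-1}2-1$;
\item for $n\ge4$, general $(f,g)\in P^3_n$ and $(f',g')\in P^3_{n-1}$ have $\nu(fg'+f'g)\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c=x_1x_2x_3$ and let $g$ be a product of $n-3$ general linear forms. Then $\nu(cg)=0$, so $b\mapsto\psi(cbg)$ is already onto. Since $\psi(c)=1$ we get $(cg,g)\in P^3_n$.

In the same way $(c'g',g')\in P^3_{n-1}$, where $c'=c+x_1x_2(x_1+x_2)$ and $g'$ is a product of $n-4$ general linear forms. For these two pairs,
$$
fg'+f'g\ =\ gg'x_1x_2(x_1+x_2).
$$
This is a union of lines with one triple point and otherwise only nodes. It has $\nu=1$ by \eqref{MV}, which proves (2).

For fixed $f$ the semilinear map $g\mapsto\psi(fg)$ has finitely many fixed points. As $P^3_n$ has the same dimension as the space of all $f$, it dominates that space. So a general $(f,g)$ has $\nu(f)=0=\nu(g)$. This proves (1) for $n=3$, where $g$ is a nonzero constant.

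For $n\ge4$ fix a general $g$, so that $\{g=0\}$ is smooth. Move any point of this curve to $(0:0:1)$, with tangent line $x_1=0$. Since $\partial_1(g\,\partial_1g)=(\partial_1g)^2$ we have $\psi(g\,\partial_1g)=0$. So we stay in $P^3_n$ if we add to $f$ any scalar multiples of
$$
x_3^4\,\partial_1g\qquad\text{and}\qquad x_2^2x_3^2\,\partial_1g.
$$
On the curve these vanish to orders 0 and 2 at our point. Vanishing there to order $\ge3$ is therefore at least two conditions on $f$, and a general $f$ does so nowhere on the curve. Thus $\#\{f=g=0\}\ge\frac12n(n-3)$, and \eqref{MV} gives $\nu(fg)\le\frac12n(n-3)=\binom{n-1}2-1$.
\end{proof}

\noindent\textbf{Floors.}
We now stack these plane curves to build a surface.

\begin{lem}\label{floors}
The variety $P^4_d$ is nonempty, and its general point $(F,G)$ has $\nu(FG)\le p_g-1$.
\end{lem}

\begin{proof}
Let $\mathbb V$ be the perfection of $k[\![\epsilon]\!]$. It is enough to find one such point over $\Frac\mathbb V$. Choose general $(f_j,g_j)\in P^3_{d-j}$ for $1\le j\le d-3$. Set
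$$
G\ =\ \sum_{j=1}^{d-3}\epsilon^{j^2}x_0^{j-1}g_j,\qquad F\ =\ \sum_{j=1}^{d-3}\epsilon^{j^2}x_0^j\,\wt f_j,
$$
where the $\wt f_j$ are unknown ternary forms of degree $d-j$ over $\mathbb V$. The equation $\psi(FG)=G$ becomes
$$
\sum_{j+l=2i}\epsilon^{(i-j)^2}\psi\big(\wt f_j\,g_l\big)\ =\ g_i,\qquad1\le i\le d-3.
$$
The left hand side is a semilinear map of finite free $\mathbb V$-modules. Modulo the maximal ideal it is the direct sum of the surjections $f'\mapsto\psi(f'g_i)$. By Nakayama's lemma it is onto, and the solution $(f_j)$ lifts to a solution $(\wt f_j)$. So $(F,G)$ is a point of $P^4_d$.

Let $\mu(m)=\lceil m^2/2\rceil$, the least value of $j^2+l^2$ with $j+l=m$. Then
$$
FG\ =\ \sum_{m=2}^{2d-6}\epsilon^{\mu(m)}x_0^{m-1}\,\wt q_m,
$$
where the $\wt q_m$ are ternary forms over $\mathbb V$ with reductions
$$
q_{2j}\ =\ f_jg_j,\qquad q_{2j+1}\ =\ f_jg_{j+1}+f_{j+1}g_j.
$$
Write forms of degree $2d-8$ as $b=\sum_{m=2}^{2d-6}\epsilon^{\mu(m)}x_0^{m-2}\,b_m$. In these coordinates the $i$th component of $\psi(FGb)$ is
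$$
\sum_{m+l=2i}\epsilon^{\frac12(\mu(m)+\mu(l))-\mu(i)}\,\psi(\wt q_l\,b_m).
$$
The exponent of $\epsilon$ is zero if $m=i$, or if $i$ is odd and $m=i\pm1$. Otherwise it is positive. So the operator is defined over $\mathbb V$, and its reduction is block triangular with diagonal blocks $b_m\mapsto\psi(q_mb_m)$. By semicontinuity and Lemma \ref{plane},
\[
\nu(FG)\ \le\ \sum_m\nu(q_m)\ \le\ \sum_{j=1}^{d-3}\left(\binom{d-j-1}2-1\right)+(d-4)\ =\ p_g-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Take a general $(F,G)\in P^4_d$. Set $Y=\{F=0\}$ and $C=\{F=G=0\}$.

We first check smoothness. We may fix $G$ so that the surface $\{G=0\}$ is smooth. Move any point of $\PP^3$ to $(0:0:0:1)$.

$\bullet$ Suppose the point lies on $\{G=0\}$, and make its tangent plane $x_0=0$. We stay in $P^4_d$ if we add to $F$ scalar multiples of $x_3^4x_i\,\partial_0G$ for $i=1,2,3$, because $\partial_0(x_iG\,\partial_0G)=x_i(\partial_0G)^2$ is killed by $\partial_1\partial_2\partial_3$. These span the 1-jets of $\{G=0\}$ at the point. So it is 3 conditions on $F$ for $C$ to be singular there.

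$\bullet$ Suppose it does not. We may add scalar multiples of $x_3^3x_iG$ for $i=0,\dots,3$, because $\psi(x_3^3x_i)=0$. These span the 1-jets of $\PP^3$. So it is 4 conditions on $F$ for $Y$ to be singular there.

Counting dimensions, for general $F$ the curve $C$ is smooth and $Y$ is smooth away from $C$. Since $C$ is a Cartier divisor in $Y$, the surface is smooth along $C$ too. And $C$ is connected since it is a complete intersection. By \eqref{cartier}, the form $\omega\in H^0(K_Y)$ defined by $G$ satisfies $\Car\omega=\omega$.

Consider $b\mapsto\psi(FGb)$ on forms of degree $2d-8$. It preserves the multiples of $G$, on which it acts as the Cartier operator of $Y$. It also preserves the multiples of $F$. On the quotient by both it is the Cartier operator of $C$. So, writing $\nu_C$ for the dimension of the nilpotent part of $\Car$ on $H^0(K_C)$,
$$
\nu(F)+\nu_C\ \le\ \nu(FG)\ \le\ p_g-1.
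$$
On the other hand $\psi(FGh^2)=hG$ for any $h$ of degree $d-4$. So $\Car$ kills the squares $h^2|_C$, and these span a subspace of dimension $p_g-1$ in $H^0(K_C)$.

Therefore $\nu(F)=0$, and the nilpotent part of $\Car$ on $H^0(K_C)$ equals its kernel. Thus $\Car$ and $\Car^2$ have the same rank there. By duality this is \eqref{jordan}.
\end{proof}

\section{Monodromy}\label{mono}

Let $S$ be very general and let $(Y,\omega)$ be as in Proposition \ref{exist}. Lift $Y$ to a hypersurface $\cS$ over $\oo=W(k)[\sqrt{-1}]$ whose coefficients are algebraically independent over $\Q$. There is a field isomorphism $\overline\KK\cong\C$ taking these coefficients to those of $S$, so we may identify $S=\cS_{\overline\KK}$. Set
$$
V\ :=\ H^2(S,\Z/2),
$$
with its nondegenerate intersection form.

\begin{lem}\label{ord}
The classes in $V$ with symbol $\omega$ form a coset $w_0+W$ of a subspace $W\subset V$ of codimension $p_g$. Moreover $H\notin W^\perp$.
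\end{lem}

\begin{proof}
Frobenius is bijective on $H^*(\cO_Y)$, and $\Car$ is bijective on $H^*(K_Y)$. So the sheaves of exact 1-forms and exact 2-forms have no cohomology. That is, $Y$ is ordinary.

For ordinary $Y$, by \cite[Proposition 7.3, Theorem 9.2]{BK}, the symbol maps identify the nearby cycles spectral sequence with
$$
E_2^{q,r}\,=\,H^q\big(Y,\Omega^r_{Y,\log}\big)\ \Longrightarrow\ H^{q+r}(S,\Z/2),
$$
and $E_2^{q,r}\otimes k\cong H^q(\Omega^r_Y)$. On a surface in $\PP^3$ these groups vanish for $q+r$ odd, so the spectral sequence degenerates. We get a filtration $W'\subset W\subset V$ with
$$
W'=H^2(Y,\Z/2),\qquad W/W'=H^1(\Omega^1_{Y,\log}),\qquad V/W=H^0(\Omega^2_{Y,\log}).
$$
The outer two groups have dimension $p_g$. The projection to $V/W$ is the symbol, and $\omega$ lies in $V/W$ because $\Car\omega=\omega$. This proves the first claim.

The filtration is multiplicative and $E_2^{q,r}=0$ for $q\ge3$. So $W'$ is orthogonal to $W$, and $W'=W^\perp$ by dimensions. The class $H$ lies in $W$, and its image in $W/W'$ is $\dlog$ of the transition functions of $\cO_Y(1)$. This maps to $c_1(\cO_Y(1))\in H^1(\Omega^1_Y)$. That class is nonzero by the Euler and conormal sequences, since $H^0(\cO_Y(-1))=0=H^1(\cO_Y(-d))$.
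\end{proof}

Let $\Lambda\subset H^2(S,\Z)$ be the primitive lattice and $\Gamma$ the monodromy group of the family of smooth surfaces of degree $d$. Then $\Lambda$ is even, and $\Lambda/2=H^\perp\subset V$. We use three standard facts.
\begin{itemize}
\item The vanishing cycles generate $\Lambda$ and, up to sign, form one $\Gamma$-orbit.
\item $\Gamma$ consists of the isometries of $H^2(S,\Z)$ which fix $H$ and preserve the orientation of maximal positive subspaces \cite[Th\'eor\`eme 2]{Be}. So it contains the reflection in every $\delta\in\Lambda$ with $\delta^2=-2$.
\item $\Lambda$ is indefinite of rank $\ge4$ with cyclic discriminant group. So it has an orthogonal summand $\langle e,f\rangle$ with $e^2=0=f^2$ and $e.f=1$ \cite[Corollary 1.13.5]{Ni}.
\end{itemize}

\begin{lem}\label{orbit}
The $\Gamma$-orbit of any $w\in V\setminus\{0,H\}$ meets $w_0+W$.
\end{lem}

\begin{proof}
Any $v\in V\setminus\{0,H\}$ has $v.\delta=1$ for some vanishing cycle $\delta$, and the reflection in $\delta$ takes $v$ to $v+\delta$. So the span of the orbit of $v$ contains $\delta$, and hence all of $H^\perp$.

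Recall that $\dim W^\perp=p_g$, while $\dim V=2p_g+h^{1,1}$ with $h^{1,1}\ge45$. So after moving first $w$, and then separately the pair $(e,f)$, by elements of $\Gamma$, we may assume that $H,w,f$ are linearly independent modulo $W^\perp$. The conditions
$$
\delta\in w+w_0+W,\qquad\delta.H=0,\qquad\delta.w=1,\qquad\delta.f=1
$$
then define a nonempty affine subspace of $\Lambda/2$. Its dimension is $\dim V-p_g-3>\frac12\dim V$, so its direction is not isotropic. The quadratic form $\frac12\delta^2\bmod2$ is therefore not constant on it. Choose $\delta$ in the subspace at which this form equals 1.

Write $\delta$ as the reduction of $e+v+cf$, with $v\in\Lambda$ orthogonal to $e$ and $f$. Then $c\equiv1+\frac12v^2\bmod2$. So $\delta$ lifts to the vector $e+v-(1+\frac12v^2)f$, which has square $-2$. The reflection in it takes $w$ to $w+\delta\in w_0+W$.
\end{proof}

\begin{prop}\label{unobs}
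If $w\in V\setminus\{0,H\}$, its Brauer class is not obstructed.
\end{prop}

\begin{proof}
Consider the automorphisms of $\C$ which fix the coefficients of $S$. They act on the scheme $S$, preserving the set of $w\in V$ with obstructed Brauer class. Since $S$ lies over the generic point of the $\Q$-scheme of smooth equations, the image of this group in $GL(V)$ is the image of the \'etale fundamental group of that scheme. It contains the image of $\Gamma$.

So the set of obstructed $w$ is $\Gamma$-invariant. By Theorem \ref{crit} it is disjoint from $w_0+W$. By Lemma \ref{orbit} it is contained in $\{0,H\}$.
\end{proof}

\section{Moduli spaces}

\begin{lem}\label{higgs}
Let $0\ne\alpha\in\Br(S)[2]$. If a rank $2$ torsion free $\alpha$-twisted sheaf $E$ has a nonzero trace-free map $\phi\colon E\to E\otimes K_S$, then $\alpha$ is obstructed.
\end{lem}

\begin{proof}
Where $E$ is locally free we have $\phi^2=b\cdot\mathrm{id}$ with $b=-\det\phi$. This section of $K_S^2$ extends over the finitely many remaining points.

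Since $\Br(S)$ injects into $\Br(\C(S))$, the generic fibre of $\End E$ is a quaternion division algebra of class $\alpha$. Trivialising $K_S$ at the generic point makes $\phi$ a nonzero pure quaternion with square $b$. So $b\ne0$, and the algebra has the form $(b,b')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{higgs} with Proposition \ref{unobs} and the Serre duality $\Ext^2(E,E)_0^*\cong\Hom(E,E\otimes K_S)_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
The projective scheme $M=M(w,\Delta)$ has tangent spaces $\Ext^1(E,E)_0$ and obstruction spaces $\Ext^2(E,E)_0$ \cite{HS,Yo,BGJK}. By Theorem \ref{main} its obstruction sheaf $\mathrm{Ob}$ is zero. So $M$ is smooth of dimension $\vd$ at each point, and $[M]^{\vir}=[M]$. In particular $M$ is empty when $\vd<0$. This gives the bound on Azumaya algebras, each of which is $\End E$ for a twisted bundle $E$.

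Every Higgs pair has stable underlying sheaf, so $N(w,\Delta)$ is the cone $\operatorname{Spec}\operatorname{Sym}\mathrm{Ob}$ over $M$. It therefore equals $M$. Its symmetric obstruction theory has virtual cycle $c_{\vd}(\Omega_M)$, and its Behrend function is $(-1)^{\vd}$. So both invariants equal $(-1)^{\vd}e(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
We use two results of \cite[Section 1.3]{BGJK}, valid for $w.H$ odd. First, descendent integrals over $[M(w,\Delta)]^{\vir}$ are deformation invariants of $(S,H,w)$. These include Donaldson invariants and virtual Chern numbers. Second, for surfaces in $\PP^3$ there is always a deformation $S'$ on which $w$ lifts to an algebraic class $c_1$. On any such $S'$ the integrals are those over the Gieseker space $M^H_{S'}(2,c_1,c_2)$ with $4c_2-c_1^2=\Delta$. Together with Theorem \ref{smooth}, this proves the third claim.

The Donaldson invariants of $S'$ are given by Witten's formula, proved in \cite{GNY}. The Seiberg-Witten basic classes are $0$ and $K_{S'}$, with invariants $1$ and $(-1)^{\chi(\cO_S)}$. So for $\vd\ge0$ the formula gives
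$$
\frac1{\vd!}\int_{[M]^{\vir}}\mu(H)^{\vd}\ =\ \pm\,2^{K_S^2+3-\chi(\cO_S)}\cdot\operatorname{Coeff}_{z^{\vd}}\exp\Big(\tfrac12H^2z^2+(K_S.H)\,z\Big),
$$
where $\mu$ is Donaldson's map and the sign depends on conventions. Since $H^2$ and $K_S.H$ are positive, this is nonzero, so $M$ is nonempty. When $\vd=0$ the scheme $M$ is reduced, and the left hand side is its number of points.
\end{proof}

When $\vd=0$ all of these sheaves are locally free, since otherwise the double dual would lie in a moduli space of negative virtual dimension. As $\operatorname{Pic}(S)$ has no 2-torsion, they give pairwise nonisomorphic Azumaya algebras. For the quintic $K_S^2=5=\chi(\cO_S)$, which gives the count of 8 in the Introduction.

\begin{rmk}
The curve $C$ of Proposition \ref{exist} has genus $K_S^2+1$ and $\nu_C=p_g-1$. So its Jacobian has exactly $2^{K_S^2+3-\chi(\cO_S)}$ points of order dividing 2, the same number as in Theorem \ref{count}. This suggests a direct bijection, which we have not constructed.
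\end{rmk}

\end{document}
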